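\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title{Stability in the Egawa--Glas--Locke theorem on long cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egawa, Glas and Locke proved that any $h$ vertices of an $h$-connected graph with minimum degree $\delta$ and at least $2\delta$ vertices lie on a cycle of length at least $2\delta$. We prove a stability version of this theorem: for $h\ge3$, any $h$ vertices lie on a longest cycle or on a cycle of length at least $3\delta-h$. The bound is sharp for all $3\le h\le\delta$. We use it to settle a problem of Fomin, Golovach, Sagunov and Simonov, who asked for the complexity of deciding whether the $h$ vertices lie on a cycle of length at least $2\delta+k$, and left even the case $k=1$ open. We show that the problem is fixed-parameter tractable with respect to $k$ alone, for all $h\ge2$.
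\end{abstract}

\section{Introduction}

All graphs are finite and simple. The length $|P|$ of a path or cycle $P$ is its number of edges. We write $\delta(G)$, $\kappa(G)$ and $c(G)$ for the minimum degree, the connectivity and the circumference of $G$. For $X\subseteq V(G)$, an \emph{$X$-cycle} is a cycle containing $X$, and $c(G,X)$ is the length of a longest $X$-cycle. The join of $G$ and $H$ is $G+H$, their disjoint union is $G\cup H$, and $tH$ stands for $t$ disjoint copies of $H$.

Two theorems of Dirac are the starting point of this paper. The first \cite{D52} says that a 2-connected $n$-vertex graph has $c(G)\ge\min\{2\delta(G),n\}$. The second \cite{D60} says that any $h\ge2$ vertices of an $h$-connected graph lie on a common cycle. Extending the case $h=2$, which is due to Locke \cite{L85}, Egawa, Glas and Locke showed that one cycle can meet both demands.

\begin{theorem}[Egawa, Glas and Locke \cite{EGL}]\label{thm:EGL}
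Let $h\ge2$, and let $G$ be an $h$-connected graph with minimum degree $\delta$ and at least $2\delta$ vertices. Then $c(G,X)\ge2\delta$ for every set $X$ of $h$ vertices.
\end{theorem}

Without prescribed vertices, the graphs close to this bound are well understood. Voss \cite{V91} listed the 2-connected non-Hamiltonian graphs with $c(G)\le2\delta+1$. Ning and Yuan \cite{NY} extended his list to graphs with one vertex of small degree, and pointed out that such a stability theorem gives a polynomial algorithm for finding out whether $c(G)\ge2\delta+2$. An arbitrary surplus $k$ was handled by Fomin, Golovach, Sagunov and Simonov.

\begin{theorem}[Fomin, Golovach, Sagunov and Simonov \cite{FGSS}]\label{thm:FGSS}
Given a 2-connected $n$-vertex graph $G$, a set $B\subseteq V(G)$ and an integer $k\ge0$, one can decide in time $2^{O(k+|B|)}n^{O(1)}$ whether $c(G)\ge\min\{2\delta(G-B),\,n-|B|\}+k$.
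\end{theorem}

In their concluding section they asked for the counterpart above Theorem~\ref{thm:EGL}, noting that the question is open even for $k=1$.

\begin{prob}[\cite{FGSS}]\label{prob}
Given an $h$-connected graph $G$ with $h\ge2$, a set $X$ of $h$ vertices and an integer $k\ge0$, how hard is it to decide whether $c(G,X)\ge2\delta(G)+k$?
\end{prob}

Here $h$ is part of the input, so algorithms that are exponential in $|X|$ do not help. The closest structural result known to us is due to Saito \cite{S89}. He bounded $c(G,X)$ from below by $\frac{\kappa-|X|}{\kappa}c(G)+2|X|$ when $|X|<\kappa$ and $G$ has at least $2\kappa$ vertices. This loses a constant fraction of $c(G)$ unless $|X|$ is much smaller than $\kappa$. Our first result shows that, up to length $3\delta-|X|$, nothing is lost at all.

\begin{theorem}\label{thm:main}
Let $G$ be a 3-connected graph with minimum degree $\delta$, and let $X\subseteq V(G)$ with $1\le|X|\le\kappa(G)$. Then
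\[c(G,X)\ge\min\{c(G),\;3\delta-|X|\}.\]
\end{theorem}

Since $|X|\le\delta$, this and Dirac's first theorem give Theorem~\ref{thm:EGL} for $h\ge3$. The bound is attained whenever $\delta\ge3$ and $1\le h\le\delta$. Indeed, let $G=K_\delta+(hK_1\cup\delta K_2)$ and let $X$ be the vertex set of $hK_1$. Then $G$ is $\delta$-connected, $c(G)=3\delta$ and $c(G,X)=3\delta-h$. Also, 3-connectivity is needed: in $K_2+(2K_{\delta-1}\cup K_t)$ with $t$ large, two vertices from different copies of $K_{\delta-1}$ lie on no cycle longer than $2\delta$.

Our second result settles Problem~\ref{prob}.

\begin{theorem}\label{thm:alg}
Problem~\ref{prob} can be solved by a deterministic algorithm in time $f(k)\,n^{O(1)}$ for some function $f$, and by a randomized algorithm in time $2^{O(k)}n^{O(1)}$. The exponent of $n$ is an absolute constant.
\end{theorem}

As in Ning and Yuan \cite{NY}, the algorithm comes from a stability theorem. Our stability theorem comes from applying an Erd\H{o}s--Gallai type lemma on $(u,v)$-paths to the parts of the graph behind a small cut. Comparing such paths with the segments of an extremal cycle is classical; see Fan \cite{F90} and, for recent progress, Ma, Ning and Zhao \cite{MNZ}. The comparison breaks down for a longest $X$-cycle, because every segment may contain a vertex of $X$. We avoid this by a Lagrangian relaxation. Each vertex of $X$ receives a bonus $w$, chosen so that a longest $X$-cycle ties with a cycle missing part of $X$, and we analyse the latter cycle. In the nearly bipartite case of the algorithm we complete a small linear forest to a long cycle, an idea also used in \cite{FGSS,JKN}.

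We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Section~\ref{sec:rem} contains corollaries and remarks.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $B\subseteq V(G)$, let $N(B)$ be the set of vertices outside $B$ that have a neighbour in $B$. An \emph{ear} of a vertex set $Z$ is a path of length at least 2 whose ends lie in $Z$ and whose inner vertices do not. For $x\notin Z$, a \emph{fan} from $x$ to $Z$ is a family of paths from $x$ to $Z$, called \emph{legs}, which pairwise share only $x$ and meet $Z$ only in their last vertices.

By Menger's theorem, the largest size of such a fan equals the least size of a set $S\not\ni x$ meeting all paths from $x$ to $Z$. We also use Perfect's theorem \cite{P68}: if a fan from $x$ to $Z$ is not of the largest size, then there is a fan with one more leg whose ends include all the old ends.

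The first lemma is a known extension of a theorem of Erd\H{o}s and Gallai \cite{EG59}; see Locke \cite{L85}. We include the short proof.

\begin{lemma}\label{lem:locke}
Let $u,v$ be distinct vertices of a 2-connected graph $G$ in which all other vertices have degree at least $d$. Then every vertex $x$ lies on a $(u,v)$-path of length at least $d$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, and may assume $x\notin\{u,v\}$. Root the block tree of $G-u$ at $v$. Start at a block containing $x$ and move away from $v$ as far as possible. We reach a block $B$, attached to the rest of $G-u$ at a vertex $z$ (with $z=v$ if $v\in V(B)$), such that no vertex of $B-z$ is a cut vertex of $G-u$.

As $G-z$ is connected, $u$ has a neighbour $u'$ in $B-z$. All vertices of $B-z$ have degree at least $d-1$ in $B$. So $B$ has a $(u',z)$-path of length at least $d-1$, which passes through $x$ if $x\in V(B)$. This is trivial if $B$ is an edge, and holds by induction otherwise. Add the edge $uu'$ and a $(z,v)$-path along the chain of blocks. If $x\notin V(B)$, the latter path can be chosen through $x$.
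\end{proof}

\begin{lemma}\label{lem:piece}
Let $G$ have minimum degree $\delta$, let $G[B]$ be connected, and put $b=|N(B)|$. Suppose that $|N(B')|\ge b$ for every non-empty $B'\subseteq B$. Then for all distinct $p,q\in N(B)$ and all $x\in B$, there is a $(p,q)$-path through $x$ of length at least $\delta-b+2$ whose inner vertices lie in $B$.
\end{lemma}

\begin{proof}
Let $G^*$ be $G[B\cup\{p,q\}]$ together with the edge $pq$. Suppose that $G^*$ has a cut vertex $y$. Then some component $B'$ of $G^*-y$ avoids $p$ and $q$. We get $N(B')\subseteq(N(B)\setminus\{p,q\})\cup\{y\}$, a contradiction. So $G^*$ is 2-connected. The vertices of $B$ have degree at least $\delta-b+2$ in $G^*$, and Lemma~\ref{lem:locke} applies.
\end{proof}

The next lemma provides long ears through a given vertex. Indices are taken modulo $s$.

\begin{lemma}\label{lem:fan}
Let $G$ be 2-connected with minimum degree $\delta$. Let $Z$ be a cyclically ordered set of at least three vertices, let $x\notin Z$, and let $s$ be the largest size of a fan from $x$ to $Z$. Then there are an integer $b$ with $\min\{\kappa(G),|Z|\}\le b\le s$, vertices $u_1,\dots,u_s\in Z$ in cyclic order, and ears $P_i$ of $Z$ joining $u_i$ to $u_{i+1}$ $(1\le i\le s)$, with the following properties. Call an ear \emph{long} if its length is at least $\delta-b+2$.
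\begin{enumerate}
\item[(i)] Every $P_i$ contains $x$, and at least two of the $P_i$ are long.
\item[(ii)] If $G$ is 3-connected, we may require three of the $P_i$ to be long, provided that, when $b<s$, one $P_i$ is allowed to avoid $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a set of $s$ vertices separating $x$ from $Z$, and let $R$ be the component of $G-S$ containing $x$. In a fan of size $s$, every leg contains exactly one vertex of $S$. It lies in $R$ before that vertex and outside $R$ after it. In particular $N(R)=S$.

Choose a non-empty $B\subseteq R$ with $b=|N(B)|$ as small as possible. Passing to a component, we may assume that $G[B]$ is connected, so Lemma~\ref{lem:piece} applies to $B$. Clearly $b\le s$. The set $N(B)$ contains $Z$ or is a vertex cut, so $b\ge\min\{\kappa(G),|Z|\}\ge2$.

For a fan of size $s$, we denote its legs by $L_1,\dots,L_s$ and their ends by $u_1,\dots,u_s$, in cyclic order. Unless stated otherwise, $P_i=L_i\cup L_{i+1}$.

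\medskip\noindent\textbf{Case 1.} $b=s$.

We may take $B=R$. Join the two vertices of $S$ on $L_i$ and $L_{i+1}$ by a path through $x$ given by Lemma~\ref{lem:piece}, and continue along the two legs. This makes all $s$ ears long, and $s\ge3$ if $G$ is 3-connected.

\medskip\noindent\textbf{Case 2.} $b<s$.

Now $s\ge3$. Also $x\notin B$, as otherwise $N(B)$ would separate $x$ from $Z$. Let $G/B$ be obtained by contracting $B$ to a vertex $\beta$. By Lemma~\ref{lem:piece}, every ear of $Z$ in $G/B$ through $\beta$ expands to a long ear in $G$.

Choose the fan so that some leg meets $B$, if this is possible, and let $J$ be the set of legs that meet $B$. These legs leave $B$ for the last time through distinct vertices of $N(B)$, so $|J|\le b<s$.

\medskip\noindent\textbf{Subcase 2.1.} $J\ne\emptyset$.

At least two consecutive pairs of legs have exactly one member in $J$. Each such pair gives an ear through $x$ and $\beta$, which proves (i). For (ii), let $G$ be 3-connected.

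If $|J|\ge2$, then a third consecutive pair has a member in $J$. If it has exactly one, we argue as before. If it has two, the parts of these legs after their last visits to $B$ form an ear through $\beta$. This ear avoids $x$, as (ii) permits.

If $J=\{L_1\}$, let $s_1$ be the vertex of $S$ on $L_1$, and put $T=\{s_1\}\cup V(L_2\cup\dots\cup L_s)$. The leg $L_1$ gives a fan from $\beta$ to $T$ with ends $x$ and $s_1$. By 3-connectivity and Perfect's theorem, there is a fan from $\beta$ to $T$ with ends $x$, $s_1$ and a third vertex $z$, say $z\in V(L_j)$ with $j\neq1$. Since $S\subseteq T$, its inner vertices lie in $R$. Choose $j'\in\{j-1,j+1\}$ with $j'\ne1$. Go from $u_j$ along $L_j$ to $z$, then through $\beta$ to $x$, and then along $L_{j'}$. This gives a third long ear.

\medskip\noindent\textbf{Subcase 2.2.} $J=\emptyset$.

Take a fan from $\beta$ to $V(L_1\cup\dots\cup L_s)$ of size 2, or of size 3 if $G$ is 3-connected. Its inner vertices lie in $R$. No two of its ends lie on one leg $L_i$, since otherwise $L_i$ could be rerouted through $B$. In particular, $x$ is not an end. Call a leg \emph{hit} if it contains one of the ends.

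Suppose that $L_i$ is hit, that $i'\in\{i-1,i+1\}$, and that some $L_j$ with $j\notin\{i,i'\}$ is hit. Then we obtain a long ear: go from $u_i$ along $L_i$, through $\beta$ to $L_j$, along $L_j$ to $x$, and along $L_{i'}$ to $u_{i'}$. If three legs are hit, take $i'=i+1$ for each of them. If only two legs are hit, choose for each of them a neighbouring leg different from the other. In both cases the resulting pairs are distinct.
\end{proof}

We now introduce the weights. Let $\mathcal D$ be a family of cycles or a family of paths. Suppose that some member contains $X$, and let $\lambda$ be the greatest length of such a member. Suppose also that some member is longer than $\lambda$. Put
\begin{equation}\label{eq:w}
w=\max\left\{\frac{|D|-\lambda}{|X\setminus V(D)|}: D\in\mathcal D,\ X\not\subseteq V(D)\right\}>0,
\end{equation}
and call a member attaining this maximum \emph{critical}. For a path $I$, let $t(I)$ be the number of its inner vertices that lie in $X$.

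\begin{lemma}\label{lem:weight}
Let $D$ be critical. Let $I_1,\dots,I_r$ be edge-disjoint subpaths of $D$, and let $P_1,\dots,P_r$ be ears of $V(D)$ such that, for each $i$, replacing $I_i$ by $P_i$ turns $D$ into a member of $\mathcal D$. Then
\[|I_i|+w\,t(I_i)\ge|P_i|+w\,t(P_i)\ \text{ for all }i,\qquad\sum_{i=1}^r\bigl(|I_i|+w\,t(I_i)\bigr)\le\lambda+w|X|.\]
\end{lemma}

\begin{proof}
By \eqref{eq:w}, every $D'\in\mathcal D$ satisfies $|D'|+w|X\cap V(D')|\le\lambda+w|X|$, with equality for $D'=D$. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=|X|$. An $X$-cycle exists by \cite{D60}. Let $\lambda=c(G,X)$, and assume $\lambda<c(G)$. Let $D$ be critical in the family of all cycles, and let $x\in X\setminus V(D)$.

Apply Lemma~\ref{lem:fan}(ii) with $Z=V(D)$, ordered along $D$. As $|Z|>\lambda\ge h$, we have $b\ge h$. Let $I_i$ be the segment of $D$ from $u_i$ to $u_{i+1}$, and let $m$ be the number of ears $P_i$ that contain $x$. Then either $m=s\ge b$, or $m=s-1\ge b$. In particular $m\ge h$.

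By Lemma~\ref{lem:weight}, $|I_i|+w\,t(I_i)\ge|P_i|$ for all $i$, and $|I_i|+w\,t(I_i)\ge|P_i|+w$ if $x\in V(P_i)$. The cycle $D$ contains fewer than $h$ vertices of $X$. Hence at least $m-h$ of the $m$ indices with $x\in V(P_i)$ have $t(I_i)=0$. For these indices $|I_i|\ge|P_i|+1$, because lengths are integers and $w>0$. Use this bound for $m-h$ such indices, and the bound $|P_i|+w$ for the other $h$ ears through $x$. Summing gives
\[\lambda+wh\ \ge\ \sum_{i=1}^s|P_i|+(m-h)+wh.\]
All ears have length at least 2 and three of them are long, so $\sum_i|P_i|\ge2s+3(\delta-b)$. Since $s\ge m\ge b$, we conclude that
\[\lambda\ge2s+m+3(\delta-b)-h\ge3\delta-h.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

We need an algorithm for short targets and few prescribed vertices.

\begin{lemma}[\cite{FGKSS,GKMW}]\label{lem:T}
Given an $n$-vertex graph, a vertex set $T$ and an integer $m$, one can decide whether there is a $T$-cycle of length at least $m$ in randomized time $2^{O(m+|T|)}n^{O(1)}$, and in deterministic time $g(m+|T|)\,n^{O(1)}$ for some function $g$.
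\end{lemma}

The randomized bound is due to Fomin, Golovach, Korhonen, Simonov and Stamoulis \cite{FGKSS}. The deterministic bound follows from the algorithm of Grohe, Kawarabayashi, Marx and Wollan \cite{GKMW} for rooted topological minors. Apply it to a cycle on $\max\{m,|T|,3\}$ vertices, with all possible placements of the roots $T$.

Theorem~\ref{thm:main} does not cover 2-cuts, so we prepare two lemmas for them. In both, $G$ is 2-connected with minimum degree $\delta$. A \emph{fragment} is a component $R$ of $G-\{p,q\}$, where $\{p,q\}$ is a vertex cut. An \emph{$R$-path} is a $(p,q)$-path of length at least 2 with all inner vertices in $R$.

\begin{lemma}\label{lem:frag}
Let $R$ be a fragment, and let $Y\subseteq R$ with $|Y|\in\{1,2\}$. Suppose that no fragment properly contained in $R$ meets $Y$. Then some $R$-path contains $Y$, and the greatest length $\lambda$ of such a path is at least $\delta$. If $|Y|=1$ and some $R$-path has length $\lambda+w'$ with $w'>0$, then $\lambda\ge\delta+w'$.
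\end{lemma}

\begin{proof}
If an $R$-path $Q$ misses $y\in Y$, then there is a fan of size 3 from $y$ to $V(Q)$. Otherwise two vertices would separate $y$ from $V(Q)$, and $y$ would lie in a fragment properly contained in $R$.

By Lemma~\ref{lem:piece}, a given vertex of $Y$ lies on an $R$-path $Q$ of length at least $\delta$. If $Q$ misses the other vertex of $Y$, a fan of size 3 from that vertex determines two consecutive segments of $Q$. One of them does not have the first vertex in its interior. Replacing this segment by two legs gives an $R$-path containing $Y$.

If no $R$-path is longer than $\lambda$, we are done. Otherwise let $D$ be critical for $Y$ in the family of $R$-paths, and let $y\in Y\setminus V(D)$. Apply Lemma~\ref{lem:fan}(i) to $y$ and $V(D)$, ordered along $D$, and number $u_1,\dots,u_s$ along $D$. Then $s\ge3$. The ears $P_1,\dots,P_{s-1}$ have their inner vertices in $R$, and at least one of them is long. Lemma~\ref{lem:weight} gives
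\[\lambda+w|Y|\ge(\delta-b+2)+2(s-2)+(s-1)w\ge\delta+2w.\]
This proves both bounds, since $w\ge w'$ when $|Y|=1$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $X$ consist of two vertices that are not separated by any vertex cut of size 2. Suppose $c(G,X)<c(G)$, and define $w$ by \eqref{eq:w} for the family of all cycles. Then $c(G,X)\ge2\delta+w$.
\end{lemma}

\begin{proof}
Put $\lambda=c(G,X)$. Let $D$ be critical, let $x\in X\setminus V(D)$, and apply Lemma~\ref{lem:fan}(i) with $Z=V(D)$. If $s\ge3$, then Lemma~\ref{lem:weight} gives
\[\lambda+2w\ge2(\delta-b+2)+2(s-2)+sw\ge2\delta+3w.\]

If $s=2$, then $x$ lies in a fragment disjoint from $D$. Inside it choose a minimal fragment $R$ that meets $X$, and let $N(R)=\{p,q\}$. By assumption $X\subseteq R\cup\{p,q\}$. So Lemma~\ref{lem:frag} gives an $R$-path through $X$ of length at least $\delta$. Take two disjoint paths from $\{p,q\}$ to $D$. They avoid $R$, and together with the longer arc of $D$ they form a $(p,q)$-path of length at least $|D|/2\ge(\lambda+w)/2$. Hence $\lambda\ge\delta+(\lambda+w)/2$, as required.
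\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $\delta=\delta(G)$ and $\ell=2\delta+k$, and note that $h\le\delta$. If $n<\ell$, the answer is no. So let $n\ge\ell$. By Theorem~\ref{thm:EGL} we may assume $k\ge1$. We distinguish four cases. Each makes at most $2^{O(k)}n^{O(1)}$ calls to Theorem~\ref{thm:FGSS} and Lemma~\ref{lem:T}, always with parameters $O(k)$.

\medskip\noindent\textbf{Case 1.} $3\le h\le\delta-k$.

Here $3\delta-h\ge\ell$. By Theorem~\ref{thm:main}, $c(G,X)\ge\ell$ if and only if $c(G)\ge\ell$. This is decided by Theorem~\ref{thm:FGSS} with $B=\emptyset$.

\medskip\noindent\textbf{Case 2.} $\delta<200k$.

Both $|X|$ and $\ell$ are $O(k)$, and Lemma~\ref{lem:T} applies.

\medskip\noindent\textbf{Case 3.} $h=2$.

Let $X=\{x_1,x_2\}$. To \emph{reward} an edge means to keep it and to join its ends by a new path with $k$ inner vertices.

\medskip\noindent\textbf{Subcase 3.1.} No vertex cut of size 2 separates $x_1$ from $x_2$.

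For each pair of distinct edges $e_1\ni x_1$ and $e_2\ni x_2$, reward both edges and test whether the new graph has a cycle of length at least $\ell+2k=2\delta+3k$. For this we use Theorem~\ref{thm:FGSS}, with $B$ the set of $2k$ new vertices.

If $c(G,X)\ge\ell$, some test succeeds. Conversely, a successful test gives a cycle $D$ of $G$ with $|D|+k|X\cap V(D)|\ge\ell+2k$. Suppose $c(G,X)<\ell$. Then $X\not\subseteq V(D)$ and $|D|-c(G,X)>k|X\setminus V(D)|$. So $w>k$, and Lemma~\ref{lem:two} gives $c(G,X)>\ell$, a contradiction.

\medskip\noindent\textbf{Subcase 3.2.} Some vertex cut of size 2 separates $x_1$ from $x_2$.

Fix such a cut. Inside the fragment of this cut that contains $x_i$, find a minimal fragment $R_i\ni x_i$. Let $\lambda_i$ be the greatest length of an $R_i$-path through $x_i$. By Lemma~\ref{lem:frag}, $\lambda_i\ge\delta$.

The sets $R_1$ and $R_2$ are disjoint and no edge joins them. Contract each $R_i$ to a vertex $z_i$, and let $\mu\ge4$ be the greatest length of a cycle through $z_1$ and $z_2$. Every $X$-cycle crosses $R_i$ along an $R_i$-path, so
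\[c(G,X)=2\delta+(\lambda_1-\delta)+(\lambda_2-\delta)+(\mu-4).\]
It suffices to compute the minimum of $k$ and each bracket. For $\mu-4$ we use Lemma~\ref{lem:T}. It remains to decide whether $\lambda_i\ge\delta+a$, for $1\le a\le k$.

Write $R=R_i$, $N(R)=\{p,q\}$ and $m=\delta+a+k$. If $\delta(G[R])\ge\delta+k$, the answer is yes by Lemma~\ref{lem:locke}. So assume $\delta-2\le\delta(G[R])<\delta+k$. By the last statement of Lemma~\ref{lem:frag}, an $R$-path of length at least $m$ forces $\lambda_i\ge\delta+a$. Hence $\lambda_i\ge\delta+a$ if and only if, after rewarding a suitable edge at $x_i$, the graph $G[R\cup\{p,q\}]$ has a $(p,q)$-path of length at least $m$.

Glue two copies of the rewarded graph at $p$ and $q$. The result is 2-connected. It has a cycle of length at least $2m$ if and only if the desired path exists. Indeed, such a cycle either consists of two $(p,q)$-paths, or lies in one copy, where it can be joined to $p$ and $q$ by disjoint paths. We test this with Theorem~\ref{thm:FGSS}, taking $B$ to consist of $p$, $q$ and the $2k$ new vertices. The surplus $2m-2\delta(G[R])$ lies between $0$ and $4k+4$.

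\medskip\noindent\textbf{Case 4.} $h>\delta-k$ and $\delta\ge200k$.

Find an $X$-cycle $C$ by Dirac's fan argument, and orient it. We write $y^-$ for the predecessor of $y$ on $C$. We repeatedly enlarge $V(C)$ by the following three operations, and answer yes if $|C|$ reaches $\ell$.

\smallskip
(a) If a component of $G-V(C)$ is adjacent to two consecutive vertices of $C$, insert a path through it.

\smallskip
When (a) does not apply, the neighbourhood of each component is a vertex cut, so it has at least $h$ vertices. Fix a component $H$, and let $Y$ be the set of successors on $C$ of the vertices of $N(H)$. Then $Y\cap N(H)=\emptyset$ and $|Y|\ge h$. Therefore
\begin{equation}\label{eq:CY}
|V(C)\setminus Y|\le\delta+2k.
\end{equation}

(b) If two vertices $y,y'\in Y$ are joined by an edge, or by a path through a component of $G-V(C)$, use this connection and a $(y^-,y'^-)$-path through $H$ in place of the edges $y^-y$ and $y'^-y'$.

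\smallskip
When (b) does not apply either, $Y$ is independent. Let $Y'$ be the set of vertices $y\in Y$ that are adjacent to a component of $G-V(C)$, and choose such a component $H_y$ for each of them. The $H_y$ are distinct. Each has at least $h-1\ge\delta-k$ neighbours in $V(C)\setminus Y$. By \eqref{eq:CY}, it misses at most $3k$ vertices of that set.

\smallskip
(c) Suppose $|Y'|>14k$. Draw an arc from $y$ to $y'\neq y$ if $H_y$ is not adjacent to $y'^-$. This digraph on $Y'$ has out-degrees at most $3k$, so it has three pairwise non-adjacent vertices $y_1,y_2,y_3$, say in this order on $C$. Delete the edges $y_i^-y_i$, and join $y_i^-$ to $y_{i+1}$ through $H_{y_{i+1}}$, with indices modulo 3. The result is a single cycle containing $V(C)$.

\smallskip
After polynomial time we may thus assume that $|C|<\ell$, that $Y$ is independent, and that $|Y'|\le14k$.

Obtain $R_1$ from $Y\setminus Y'$ by deleting $2k$ vertices not in $X$, or all such vertices if there are fewer than $2k$. Then $|R_1|\ge\delta-17k$ and $N(R_1)\subseteq V(C)\setminus Y$. By \eqref{eq:CY}, each vertex of $R_1$ misses at most $2k$ vertices of $N(R_1)$. Call a vertex of $N(R_1)$ \emph{low} if it has fewer than $\frac34|R_1|$ neighbours in $R_1$. Counting non-edges shows that fewer than $8k$ vertices are low.

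Start with $R=R_1$. While some set $L\subseteq N(R)$ of low vertices has fewer than $2|L|$ neighbours in $R$, delete these neighbours from $R$. One step deletes fewer than $16k$ vertices and removes $L$ from $N(R)$. As long as $R\ne\emptyset$ we have $|N(R)|\ge\delta$, so the sets $L$ used so far have total size at most $2k$. Consequently $R$ never becomes empty, and at most $4k$ vertices are deleted in all.

For the final set $R$, put
\[A=N(R),\qquad j=|A|-|R|,\qquad T=X\setminus(A\cup R).\]
Then $|R|\ge\delta-21k$ and $\delta\le|A|\le\delta+2k$. The successors of the vertices of $R$ lie in $A$, so $0\le j\le23k$. By Hall's theorem we can assign to each low vertex of $A$ two neighbours in $R$, all distinct. Every other vertex of $A$ misses at most $|R|/4+k$ vertices of $R$.

The sets $T$, $A$ and $R$ are disjoint subsets of $V(C)$, so $|T|\le\ell-|A|-|R|\le j+k$. If $R\not\subseteq X$, then $2k$ vertices were deleted in forming $R_1$. They lie on $C$ but outside $T\cup A\cup R$. Thus
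\begin{equation}\label{eq:T}
R\subseteq X\quad\text{or}\quad|T|\le j-k.
\end{equation}

A \emph{link} is a path of positive length with both ends in $A$ and no inner vertex in $A\cup R$. A \emph{system} is a set of $e\le j$ edge-disjoint links whose union $M$ satisfies:
\begin{itemize}
\item $M$ is a linear forest containing $T$;
\item at least $j-e$ vertices of $A\setminus X$ lie outside $M$;
\item $M$ has at least $\ell-2|R|$ edges.
\end{itemize}
If $M$ has $p$ components, then it contains exactly $e+p$ vertices of $A$.

\medskip\noindent\textbf{Claim 1.} If $c(G,X)\ge\ell$, then a system exists.

\smallskip
Let $D$ be an $X$-cycle with $|D|\ge\ell$. It contains $h-|T|>2j$ vertices of $A\cup R$, and the successor on $D$ of a vertex of $R$ lies in $A$. So $A$ cuts $D$ into more than $j$ and at most $|A|$ pieces. A piece that meets $R$ has length 2, and the other pieces are links. Any $j$ pieces form a linear forest.

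Suppose that the number $e$ of links is at most $j$. Then $D$ contains at most $|R|+e$ vertices of $A$, and so it misses at least $j-e$ of them. The links form a system.

Suppose that there are more than $j$ links. Then $D$ misses a vertex of $R$, so $|T|\le j-k$ by \eqref{eq:T}. Choose $j$ links: those that meet $T$, and the longest of the others. The former have length at least 2, and there are at least $k$ of the latter. If all of the latter have length at least 3, the total length is at least $2j+k\ge\ell-2|R|$. Otherwise the unchosen pieces all have length at most 2. There are at most $|A|-j=|R|$ of them, so the total length is again at least $\ell-2|R|$. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} If a system exists, then $c(G,X)\ge\ell$.

\smallskip
Discard $j-e$ vertices of $A\setminus X$ that lie outside $M$. We call the $p$ components of $M$, and the $|R|-p$ remaining vertices of $A$ outside $M$, \emph{items}. There are $|R|$ items. They are disjoint paths with ends in $A$, and they cover $X\setminus R$. It is enough to arrange them in a cycle alternately with the vertices of $R$.

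Call an item \emph{special} if it is a component of $M$ or a low vertex. At most $31k$ items are special. Extend each special item at both ends by distinct vertices of $R$. At low ends we use the assigned neighbours, and at the other ends we choose greedily. Next, join the extended paths into one path $P_0$, using non-special items as connectors. This is possible because two vertices of $R$ are both adjacent to all but at most $4k$ vertices of $A$. If no item is special, let $P_0$ be one vertex of $R$.

Both ends of $P_0$ lie in $R$. The path contains $m\le62k$ items and $m+1$ vertices of $R$. Regard $P_0$ as one vertex, adjacent to the common neighbours of its ends. Together with the unused vertices of $R$ and the unused items, it spans a balanced bipartite graph with parts of size $|R|-m$. Each vertex misses at most $\max\{4k,|R|/4+k+1\}$ vertices of the other part. This is less than $(|R|-m)/2$, as $|R|\ge179k$. By the theorem of Moon and Moser \cite{MM}, a balanced bipartite graph with such degrees is Hamiltonian. We obtain an $X$-cycle of length $2|R|+|E(M)|\ge\ell$. This proves Claim 2.

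\medskip
It remains to search for a system. Fix $A^*\subseteq A\setminus X$ of size $\min\{3j,|A\setminus X|\}$. By colour coding \cite{AYZ}, we can construct $2^{O(k)}\log n$ maps $\varphi$ from $A\setminus A^*$ to a set of $2j+2$ colours such that every set of at most $2j$ vertices is mapped injectively by one of them.

For each $\varphi$, form a graph $G_\varphi$ as follows. Delete $R$. Identify each colour class to a single \emph{colour vertex}; an empty class gives an isolated vertex. Let $A_\varphi$ consist of $A^*$ and the colour vertices. Add $q=|A_\varphi|-j\ge j+2$ new vertices, each with neighbourhood $A_\varphi$. Using Lemma~\ref{lem:T}, test whether $G_\varphi$ has a cycle of length at least $2q+\ell-2|R|$ through $T$, all colour vertices and all new vertices. This length and the number of prescribed vertices are $O(k)$.

Suppose that such a cycle exists. Deleting the new vertices leaves $q$ paths with ends in $A_\varphi$. The set $A_\varphi$ cuts them into $e$ subpaths of positive length, with at least $\ell-2|R|$ edges in total. The cycle contains $q+e$ vertices of $A_\varphi$. So $e\le j$, and the cycle misses exactly $j-e$ vertices of $A_\varphi$, all of them in $A^*$. Lift the $e$ subpaths to links of $G$. This can only split some colour vertices in two, so the links form a system.

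Conversely, let $M$ be the union of a system with $e$ links and $p$ components. It has at most $2j$ vertices in $A$, so some $\varphi$ is injective on those outside $A^*$. By the choice of $A^*$, we can discard $j-e$ vertices of $A^*$ outside $M$. The $p$ components of the image of $M$ and the $q-p$ remaining vertices of $A_\varphi$ are then joined into the required cycle by the $q$ new vertices.

By Claims 1 and 2, $c(G,X)\ge\ell$ if and only if one of these tests succeeds. This completes Case 4 and the proof.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Some corollaries}

Theorem~\ref{thm:main} transfers stability results for the circumference to cycles through prescribed vertices. For example, the theorem of Voss \cite{V91} (see also \cite{NY}) gives the following.

\begin{corollary}
Let $G$ be a 3-connected graph with minimum degree $\delta$ and $n\ge2\delta+2$ vertices, and let $1\le|X|\le\min\{\kappa(G),\delta-2\}$. If $c(G,X)\le2\delta+1$, then $G$ is a subgraph of $K_\delta+(K_2\cup(n-\delta-2)K_1)$, or $\delta=4$ and $G$ is a subgraph of the join of $K_3$ with a graph of maximum degree at most 1.
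\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $c(G)\le2\delta+1$. The other graphs on Voss's list with at least $2\delta+2$ vertices have a vertex cut of size 2.
\end{proof}

There is also a version for paths. Let $p(G)$ be the number of vertices of a longest path in $G$.

\begin{corollary}
Let $G$ be 2-connected with minimum degree $\delta$, and let $1\le|X|\le\kappa(G)+1$. Then $X$ lies on a path with at least $\min\{p(G),3\delta+2-|X|\}$ vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $K_1+G$, whose circumference is $p(G)+1$.
\end{proof}

\subsection{Algorithmic discussions}

For $h=2$ and $k=n-2\delta(G)$, Problem~\ref{prob} is the Hamilton cycle problem. So the randomized running time in Theorem~\ref{thm:alg} cannot be improved to $2^{o(k)}n^{O(1)}$ unless the randomized Exponential Time Hypothesis fails.

In the range $3\le h\le\delta-k$, our algorithm is deterministic and runs in time $2^{O(k)}n^{O(1)}$. In the other cases, randomness enters only through Lemma~\ref{lem:T}. A deterministic single-exponential algorithm for that lemma would therefore give one for Problem~\ref{prob}.

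\end{document}
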